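\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{thm*}{Theorem}

\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Definition}{Definition}

\begin{document}

\title[A Rank Formula for Tame Algebras]{A Rank Formula for Tame Algebras and Polynomial Growth of Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 16G60}

\begin{abstract} For a tame algebra $A$ with growth function $\mu_A$, we show that $d\mu_A(d)$ is the least rank of a single one-parameter family whose fibres contain almost all
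$d$-dimensional indecomposable modules as direct summands. This gives a short proof of Farnsteiner's theorem that polynomial growth descends along split extensions and ascends along
separable extensions, with the rate of growth increasing by at most one. Neither generic modules nor the dimension theory of varieties are needed. \end{abstract}

\maketitle

\section*{Introduction}
All algebras and modules in this note are finite-dimensional over a fixed algebraically closed field $k$, with the exception of $k[T]$, $k\langle x,y\rangle$ and the bimodules involving them.
For an algebra $A$, the set of isoclasses of indecomposable left $A$-modules of dimension $d$ is denoted $\ind^d_A$. We write $M\mid N$ when $M$ is isomorphic to a direct summand of $N$,
and ``almost all'' means ``all but finitely many''.

A {\it family} of $A$-modules is an $(A,k[T])$-bimodule $X$ that is free of finite rank $\rk X$ over $k[T]$. Its {\it fibres} are the $A$-modules
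\[ X(\lambda) := X\otimes_{k[T]}k[T]/(T-\lambda) \qquad (\lambda \in k),\]
each of which has dimension $\rk X$.

\begin{Definition} The algebra $A$ is {\it tame} if, for each $d>0$, almost all elements of $\ind^d_A$ occur among the fibres of finitely many families of rank $d$. The least number of families
needed is denoted $\mu_A(d)$. A tame algebra is of {\it polynomial growth} if there are $c>0$ and $\gamma \in \NN_0$ with $\mu_A(d)\le cd^{\gamma-1}$ for all $d>0$. The least such
$\gamma$ is its {\it rate of growth} $\gamma_A$. \end{Definition}

An extension $A\!:\!B$ of algebras is {\it split} if the inclusion $B\to A$ has a left inverse as a map of $(B,B)$-bimodules. It is {\it separable} if the multiplication $A\otimes_BA\to A$ has a
right inverse as a map of $(A,A)$-bimodules. Our aim is a short proof of the main result of Farnsteiner's paper \cite{Fa}:

\begin{thm*} For an extension $A\!:\!B$, the following hold.
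\begin{enumerate}
\item In the split case, polynomial growth passes from $A$ to $B$, with $\gamma_B\le\gamma_A+1$.
\item In the separable case, polynomial growth passes from $B$ to $A$, with $\gamma_A\le\gamma_B+1$.
\end{enumerate} \end{thm*}

Two approaches are available in the literature. The proof in \cite{Fa} obtains tameness from work of de la Pe\~na \cite{dP1,dP2}, describes $\mu_A$ by curves in module varieties, and then
compares the curves of the two algebras by studying components and fibre dimensions of correspondences between them. Peacock \cite[Theorems 6, 7]{Pe} transfers tameness, polynomial growth
and also domesticity along separable division of algebras, and Jonsson \cite{Jo} removes the projectivity hypotheses from his result on representation type. This second approach rests
on the decomposition theory of endofinite modules and on Crawley-Boevey's theorems \cite{CB2} expressing tameness and $\mu_A$ in terms of generic modules.

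We use the following notion instead.

\begin{Definition} A family $Z$ {\it covers} $\ind^d_A$ if, for almost all $[V]\in\ind^d_A$, there is $\lambda\in k$ with $V\mid Z(\lambda)$. \end{Definition}

Induction and restriction respect direct summands, so covering families are easy to move from one algebra to another. The Theorem then follows from the formula
\[ d\mu_A(d) = \min\{\rk Z \ ; \ Z \text{ covers } \ind^d_A\}.\]
The formula holds because almost every fibre of a covering family has a summand from each of the $\mu_A(d)$ parametrizing families.

Several ingredients come from earlier work. That covering families force tameness is the known equivalence of weak tameness and tameness, see \cite{DS,dP1,dP2}; Caenepeel and Zhu
\cite{CZ} applied it to biseparable bimodules. We reprove it, since our counting lemma gives it in a few lines. The constructibility of the summand relation goes back to \cite{dP1}. The idea of
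counting non-isomorphic summands of one module is taken from step (e) in the proof of \cite[(2.3)]{Fa}, and the removal of torsion from the introduction of that paper. The simplification
consists in adding up all families into one and arguing on its parameter line, where constructible sets are finite or cofinite. The correspondences, and the second minimal system of families
used in \cite{Fa}, then become unnecessary.

Section 1 proves the formula. The two parts of the Theorem are deduced in Sections 2 and 3. Section 4 recovers the sharper bounds of \cite{Fa} for skew group algebras.

\section{A Rank Formula for $\mu_A$}
We quote three classical results, all of which are also used in \cite{Fa}.

\begin{itemize}
\item {\it Krull-Remak-Schmidt.} Every module is a finite direct sum of indecomposables, which are unique up to isomorphism and order.
\item {\it Chevalley} \cite[(10.20)]{GW}. Coordinate projections $k^n\to k^m$ map constructible sets to constructible sets. Here a set is constructible if it is a Boolean combination of
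Zariski closed sets. In particular, a constructible subset of $k$ is finite or cofinite.
\item {\it Drozd} \cite{Dr,CB1}. If $A$ is not tame, then there is an $(A,k\langle x,y\rangle)$-bimodule $W$, free of finite rank over $k\langle x,y\rangle$, such that
$W\otimes_{k\langle x,y\rangle}-$ sends indecomposable modules to indecomposable modules, and non-isomorphic modules to non-isomorphic modules.
\end{itemize}
Drozd's theorem serves only to establish tameness and plays no part in the estimates.

\begin{Lemma} \label{count} Let $Y_1,\ldots,Y_m$ be families of rank $d>0$. Let $\cC_i\subseteq\ind^d_A$ consist of the classes that occur as a fibre of $Y_i$, but of no $Y_j$ with $j\ne i$,
and suppose that every $\cC_i$ is infinite. If $Z$ covers $\ind^d_A$, then $md\le\rk Z$. \end{Lemma}

\begin{proof} We consider the sets
\[ L_i := \{\lambda\in k \ ; \ V\mid Z(\lambda) \text{ for some } [V]\in\cC_i\}.\]

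(a) {\it Each $L_i$ is constructible.} Once a basis of a family $X$ is chosen, every $a\in A$ acts on $X(\lambda)$ by a matrix $a_X(\lambda)$ that depends polynomially on $\lambda$. Given
families $Y$ and $X$, we have $Y(\alpha)\mid X(\lambda)$ exactly when there are matrices $f,g$ with
\[ gf=1, \qquad f\,a_Y(\alpha)=a_X(\lambda)f, \qquad g\,a_X(\lambda)=a_Y(\alpha)g \qquad \text{for all } a\in A.\]
By Chevalley's theorem, these pairs $(\alpha,\lambda)$ form a constructible set $\Sigma(Y,X)\subseteq k^2$. Likewise, $Y(\alpha)$ is decomposable exactly when an idempotent matrix
other than $0$ and $1$ commutes with all $a_Y(\alpha)$, so these $\alpha$ form a constructible set $D(Y)\subseteq k$. Since the $Y_j$ have equal rank, the set of all $\alpha$ with
$[Y_i(\alpha)]\in\cC_i$ is
\[ U_i := k\smallsetminus\Big(D(Y_i)\cup\bigcup_{j\ne i}\pr_1\Sigma(Y_i,Y_j)\Big).\]
Hence $L_i=\pr_2\big(\Sigma(Y_i,Z)\cap(U_i\times k)\big)$ is constructible.

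(b) {\it Each $L_i$ is infinite.} Almost all elements of the infinite set $\cC_i$ are summands of the modules $Z(\lambda)$ with $\lambda\in L_i$, and each of these modules has only finitely
many indecomposable summands up to isomorphism.

Thus the sets $L_1,\ldots,L_m$ are cofinite and have a common point $\lambda$. The module $Z(\lambda)$ has a summand in each of the pairwise disjoint sets $\cC_1,\ldots,\cC_m$. By
Krull-Remak-Schmidt, $md\le\dim_kZ(\lambda)=\rk Z$. \end{proof}

\begin{Proposition} \label{rank} The algebra $A$ is tame if and only if, for each $d>0$, some family covers $\ind^d_A$. In that case,
\[ d\mu_A(d) = \min\{\rk Z \ ; \ Z \text{ covers } \ind^d_A\}.\] \end{Proposition}

\begin{proof} Let $A$ be tame, and choose $m=\mu_A(d)$ families $Y_1,\ldots,Y_m$ as in the definition of tameness. Their direct sum covers $\ind^d_A$ and has rank $md$. If one of the sets
$\cC_i$ of Lemma \ref{count} were finite, then $Y_i$ could be omitted, contrary to the minimality of $m$. So the lemma applies, and every covering family has rank at least $md$.

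If $A$ is not tame, let $W$ be the bimodule of Drozd's theorem and $d>0$ its rank. For $\beta\in k$, the specialization $x\mapsto T$, $y\mapsto\beta$ gives a family
$Y_\beta:=W\otimes_{k\langle x,y\rangle}k[T]$ of rank $d$. Its fibre $Y_\beta(\alpha)$ comes from the one-dimensional module on which $x,y$ act by $\alpha,\beta$. The modules
$Y_\beta(\alpha)$, for $(\alpha,\beta)\in k^2$, are therefore indecomposable and pairwise non-isomorphic. Lemma \ref{count} applies to any $m$ of the $Y_\beta$, so a family covering
$\ind^d_A$ would have rank at least $md$ for every $m$. Hence there is none. \end{proof}

We now transport covering families by a tensor functor.

\begin{Corollary} \label{transfer} Let $R$ be an algebra, $S$ a tame algebra, and $Q$ an $(R,S)$-bimodule with $q$ generators as a right $S$-module. Suppose that for each $d>0$ there is a
finite set $E_d\subseteq\NN$ with the following property: every $[V]\in\ind^d_R$ satisfies $V\mid Q\otimes_SN$ for some indecomposable $S$-module $N$ with $\dim_kN\in E_d$. Then $R$
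is tame, and
\[ d\mu_R(d)\le q\sum_{e\in E_d}e\mu_S(e).\] \end{Corollary}

\begin{proof} Fix $d$. For each $e\in E_d$, take $\mu_S(e)$ families of rank $e$ as in the definition of tameness, and let $X$ be the direct sum of all of these. Then $X$ covers
$\ind^e_S$ for every $e\in E_d$, and $\rk X=\sum_{e\in E_d}e\mu_S(e)$.

As a $k[T]$-module, $Q\otimes_SX$ is a quotient of $X^q$. Its torsion submodule $t$ is $R$-stable and is annihilated by a polynomial $h\ne0$. Thus $Z:=(Q\otimes_SX)/t$ is a family of
$R$-modules with $\rk Z\le q\rk X$, and
\[ Z(\lambda)\cong Q\otimes_SX(\lambda) \qquad \text{whenever } h(\lambda)\ne0.\]
The fibres of $X$ at the roots of $h$ have only finitely many indecomposable summands. So almost all $[N]\in\bigcup_{e\in E_d}\ind^e_S$ satisfy $N\mid X(\lambda)$ for some $\lambda$ with
$h(\lambda)\ne0$, and then $Q\otimes_SN\mid Z(\lambda)$. The finitely many remaining $[N]$ account for only finitely many $[V]\in\ind^d_R$. Hence $Z$ covers $\ind^d_R$, and Proposition
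\ref{rank} gives both assertions. \end{proof}

\section{Split Extensions}
Here and in the next section, $n:=\dim_kA$.

\begin{Theorem} \label{split} Let $A\!:\!B$ be split, with $A$ tame. Then $B$ is tame and
\[ d\mu_B(d)\le\sum_{e=1}^{nd}e\mu_A(e).\]
If $A$ has polynomial growth, then so does $B$, and $\gamma_B\le\gamma_A+1$. \end{Theorem}

\begin{proof} Let $[V]\in\ind^d_B$. The splitting gives $V\mid(A\otimes_BV)|_B$. Hence $V\mid N|_B$ for some indecomposable summand $N$ of the $A$-module $A\otimes_BV$, and
$\dim_kN\le nd$. Corollary \ref{transfer}, with $Q={}_BA_A$, $q=1$ and $E_d=\{1,\ldots,nd\}$, yields tameness and the inequality. If $\mu_A(e)\le ce^{\gamma_A-1}$ for all $e$, then each
of the $nd$ terms of the sum is at most $c(nd)^{\gamma_A}$, so that $\mu_B(d)\le cn^{\gamma_A+1}d^{\gamma_A}$. \end{proof}

\section{Separable Extensions}

\begin{Theorem} \label{sep} Let $A\!:\!B$ be separable, with $B$ tame. Then $A$ is tame and
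\[ d\mu_A(d)\le n\sum_{e=1}^{d}e\mu_B(e).\]
If $B$ has polynomial growth, then so does $A$, and $\gamma_A\le\gamma_B+1$. \end{Theorem}

\begin{proof} Let $[V]\in\ind^d_A$. Separability gives $V\mid A\otimes_B(V|_B)$. Hence $V\mid A\otimes_BN$ for some indecomposable summand $N$ of $V|_B$, and $\dim_kN\le d$. We apply
Corollary \ref{transfer} with $Q={}_AA_B$, $q=n$ and $E_d=\{1,\ldots,d\}$. If $\mu_B(e)\le ce^{\gamma_B-1}$ for all $e$, then each of the $d$ terms of the sum is at most $cd^{\gamma_B}$,
so that $\mu_A(d)\le cnd^{\gamma_B}$. \end{proof}

This completes the proof of the Theorem stated in the Introduction.

\section{Applications}
The summand $+1$ in the preceding theorems comes from the linear growth of $|E_d|$, and it disappears when $|E_d|$ is bounded. In this way we obtain the refinements
\cite[(2.4), (4.1.3)]{Fa}, which enter into Farnsteiner's classification of domestic finite group schemes.

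For $\zeta\in\Aut(B)$, let $B_\zeta$ be the regular bimodule with its right action twisted by $\zeta$. The functor $B_\zeta\otimes_B-$ is an auto-equivalence of the category of $B$-modules
that preserves dimensions.

\begin{Corollary} \label{twist} Let $A\!:\!B$ be an extension with $A\cong\bigoplus_{i=1}^rB_{\zeta_i}$ as a $(B,B)$-bimodule.
\begin{enumerate}
\item If $A$ has polynomial growth, then so does $B$, and $\gamma_B\le\gamma_A$.
\item If $A\!:\!B$ is separable and $B$ has polynomial growth, then so does $A$, and $\gamma_A=\gamma_B$.
\end{enumerate} \end{Corollary}

\begin{proof} Let $N$ be an indecomposable $B$-module. Then $(A\otimes_BN)|_B$ is the direct sum of the $r$ indecomposable modules $B_{\zeta_i}\otimes_BN$. Consequently, every nonzero
summand of $A\otimes_BN$ has dimension $j\dim_kN$ for some $j\in\{1,\ldots,r\}$.

(1) Given $[V]\in\ind^d_B$, choose $[N]\in\ind^d_B$ with $V\cong B_{\zeta_1}\otimes_BN$. Then $V\mid M|_B$ for an indecomposable summand $M$ of $A\otimes_BN$. Corollary \ref{transfer}
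applies with $Q={}_BA_A$, $q=1$ and $E_d=\{d,2d,\ldots,rd\}$. If $\mu_A(e)\le ce^{\gamma_A-1}$, it gives $d\mu_B(d)\le rc(rd)^{\gamma_A}$.

(2) In the proof of Theorem \ref{sep} we now have $d=j\dim_kN$ with $j\le r$. So we may take $q=r$ and $E_d=\{d/j \ ; \ 1\le j\le r\}\cap\NN$. If $\mu_B(e)\le ce^{\gamma_B-1}$, we obtain
$d\mu_A(d)\le r^2cd^{\gamma_B}$. Thus $\gamma_A\le\gamma_B$, and (1) gives equality. \end{proof}

\begin{Corollary} Let a finite group $G$ act on $B$ by automorphisms. If the skew group algebra $B\!\ast\!G$ has polynomial growth, then so does $B$, and $\gamma_B\le\gamma_{B\ast G}$. If
$|G|$ is invertible in $k$, then the converse holds as well, and the two rates coincide. \end{Corollary}

\begin{proof} We have $B\!\ast\!G=\bigoplus_{g\in G}Bg$ with $Bg\cong B_g$. If $|G|$ is invertible, then $a\mapsto|G|^{-1}\sum_{g\in G}ag\otimes g^{-1}$ is a bimodule section of the
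multiplication map, so the extension is separable. Now apply Corollary \ref{twist}. \end{proof}

\begin{Remark} Corollary \ref{transfer} is not confined to extensions. Suppose that $R$ is a bimodule summand of $Q\otimes_SP$ for finite-dimensional bimodules ${}_RQ_S$ and ${}_SP_R$, as in
\cite{Jo,Pe}. Every $[V]\in\ind^d_R$ is then a summand of $Q\otimes_SN$ for some indecomposable $N\mid P\otimes_RV$, and we may take $E_d=\{1,\ldots,d\dim_kP\}$. Hence tameness and
polynomial growth pass from $S$ to $R$, with $\gamma_R\le\gamma_S+1$. This estimate does not yield Peacock's further result on domesticity. \end{Remark}

\end{document}
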